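# Traveling fronts of a mathematical model of language competition without algebraic restrictions on the coefficients

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the three-component reaction-diffusion system for two monolingual communities and a bilingual one. Cherniha and Davydovych found explicit traveling fronts of three types, each requiring at least five algebraic relations between the ten coefficients. We prove that fronts of all three types exist on open sets of coefficients. A front joining the two monolingual territories exists whenever both language-shift rates exceed a threshold, the other eight coefficients being arbitrary. For fronts invading the bilingual state, we find all admissible speeds outside one hypersurface in the coefficient space. For fast fronts invading an empty territory, we obtain a necessary and sufficient condition outside the same hypersurface.

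*Keywords:* reaction-diffusion system, traveling front, bistability, minimal speed, language shift.

## 1 Introduction

Reaction-diffusion equations have a long history in ecology and are now also used to describe the competition of languages. Kandler, Unger and Steele [1] modeled the retreat of Gaelic by a system for two monolingual communities and a bilingual one. Cherniha and Davydovych [2] gave each community its own carrying capacity and obtained, after rescaling,

$$
\begin{aligned}
u_t&=d_1u_{xx}+\beta_1u(1-u)-\alpha_1uw+\alpha_2uv,\\
v_t&=v_{xx}+v(1-v)+\sigma uw-(\kappa_2\alpha_2u+\kappa_1\alpha_4w)v,\\
w_t&=d_3w_{xx}+\beta_3w(1-w)-\alpha_3uw+\alpha_4vw,
\end{aligned}\tag{1}
$$

where $\sigma=\kappa_1\alpha_3+\kappa_2\alpha_1$. Here $u,w$ are the monolingual densities and $v$ is the bilingual one. The shift rates $\alpha_1,\alpha_3$ measure how quickly $u$- and $w$-speakers become bilingual on contact with the other community. The rates $\alpha_2,\alpha_4$ measure how quickly bilinguals abandon a language. We assume $d_i,\beta_i,\kappa_i>0$, $\alpha_i\ge0$ and $\sigma>0$.

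Four families of fronts were constructed in [2] by the tanh method. To our knowledge, no other fronts of (1) with three positive components have been published. These families occupy sets of dimension at most five in the ten-dimensional coefficient space, so they do not show whether fronts exist for typical coefficients.

For two strongly competing species, bistable fronts are well understood. See [3, 4] for existence and [5, 6] for the direction of motion. That theory rests on monotonicity, which (1) lacks: both monolingual communities gain from $v$, while their effect on $v$ changes sign. Without the term $\sigma uw$, system (1) describes two competing predators and one prey. Fronts and spreading in such systems and their relatives were studied in [7, 8, 9], for the invasion of an unstable state.

We use three known ideas:

- approximation on finite intervals with the speed as an unknown [10];
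- the N-barrier bound of Chen and Hung [11];
- a Volterra-type Lyapunov function for the wave equations, as in Dunbar [12].

The main new step is a truncation that forces a single language border and is afterwards shown to be inactive.

Section 2 contains the theorems and their proofs. Section 3 interprets them, and the last section lists what remains open.

## 2 Main results

The ansatz $(u,v,w)=(U,V,W)(\omega)$, $\omega=x-\mu t$, reduces (1) to

$$
d_1U''+\mu U'+g_1U=0,\quad V''+\mu V'+g_2V+\sigma UW=0,\quad d_3W''+\mu W'+g_3W=0,\tag{2}
$$

where

$$
\begin{aligned}
g_1&=\beta_1(1-U)-\alpha_1W+\alpha_2V,\\
g_2&=1-V-\kappa_2\alpha_2U-\kappa_1\alpha_4W,\\
g_3&=\beta_3(1-W)-\alpha_3U+\alpha_4V.
\end{aligned}
$$

"By symmetry" will refer to the invariance of (2) under

$$(\omega,\mu,U,d_1,\beta_1,\alpha_1,\alpha_2,\kappa_2)\leftrightarrow(-\omega,-\mu,W,d_3,\beta_3,\alpha_3,\alpha_4,\kappa_1).$$

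The steady states with one monolingual community that concern us are $E_u=(U_0,V_0,0)$ and $E_w=(0,V_1,W_1)$, where

$$
V_0=\frac{\beta_1(1-\kappa_2\alpha_2)_+}{\beta_1+\kappa_2\alpha_2^2},\quad U_0=1+\frac{\alpha_2V_0}{\beta_1},\quad
V_1=\frac{\beta_3(1-\kappa_1\alpha_4)_+}{\beta_3+\kappa_1\alpha_4^2},\quad W_1=1+\frac{\alpha_4V_1}{\beta_3}.
$$

A *front from $P$ to $P'$* is a solution of (2) on $\mathbb R$ with $U,V,W>0$ that tends to $P$ at $-\infty$ and to $P'$ at $+\infty$. Following [2], we distinguish three cases.

**Case 1.** Fronts from $E_u$ to $E_w$. Note that $E_w=(0,0,1)$ if $\kappa_1\alpha_4\ge1$.

**Case 2.** Fronts from $E_u$ to $(0,0,0)$.

**Case 3.** Fronts from $E_u$ to $(0,1,0)$. In [2] this case was treated only for $\alpha_2=0$.

Let $d_-$ and $d_+$ be the least and the greatest of $d_1,1,d_3$. Put

$$N=\kappa_2U+V+\kappa_1W,\qquad F=\kappa_2\beta_1U(1-U)+V(1-V)+\kappa_1\beta_3W(1-W),$$

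and let $\Lambda\ge1$ be the maximum of $N$ on the compact set $\{U,V,W\ge0,\ F\ge0\}$. The constants

$$
M=d_+^2\Lambda/d_-,\qquad G=\max\{1,\ \beta_1+\alpha_2M,\ \beta_3+\alpha_4M\},\qquad \mu_0=2\sqrt{d_+G}
$$

do not depend on $\alpha_1,\alpha_3$. We also set

$$
r=\beta_3-\alpha_3U_0+\alpha_4V_0,\qquad \mu_*=2\max\Big\{\sqrt{d_1(\beta_1+\alpha_2)},\sqrt{d_3(\beta_3+\alpha_4)}\Big\}.
$$

Finally, with $d_2=\beta_2=1$, let $\lambda_i$ be the smaller root of $d_i\lambda^2-\mu\lambda+\beta_i=0$ whenever the roots are real.

**Theorem 1 (Case 1).** *For any $d_1,d_3,\beta_1,\beta_3,\kappa_1,\kappa_2,\alpha_2,\alpha_4$ there are constants $\alpha_*$ and $\rho$ with the following property. For all $\alpha_1,\alpha_3\ge\alpha_*$ there is a front from $E_u$ to $E_w$ with $|\mu|\le\mu_0$. Its speed is positive if $\alpha_3\ge\rho\alpha_1$ and negative if $\alpha_1\ge\rho\alpha_3$.*

**Theorem 2 (Case 2).** *Let $r\ne0$ and $\mu>\mu_0$. A front from $E_u$ to $(0,0,0)$ with speed $\mu$ exists if and only if*

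$$r<0\quad\text{and}\quad\lambda_1+\lambda_3>\lambda_2.\tag{3}$$

*Condition (3) is sufficient in the wider range $\mu\ge\mu_*$, $\mu>2$.*

**Theorem 3 (Case 3).** *Let $r\ne0$. A front from $E_u$ to $(0,1,0)$ with speed $\mu$ exists if and only if $r<0$ and $\mu\ge\mu_*$.*

### Auxiliary statements

The conversion terms cancel in the total population:

$$\kappa_2g_1U+g_2V+\sigma UW+\kappa_1g_3W=F.$$

In particular, every nonnegative steady state has $N\le\Lambda$. Put $S=\kappa_2d_1U+V+\kappa_1d_3W$, so that $d_-N\le S\le d_+N$. The first lemma is a version of the principle in [11].

**Lemma 1.** *Let $U,V,W\ge0$ be $C^1$ and piecewise $C^2$ on an interval, and let them tend to steady states at its ends. If $S''+\mu N'+F\ge0$, then $V\le S\le M$.*

*Proof.* Suppose $S$ has a maximum $S(\omega_0)>M$. Choose $s$ with $d_+\Lambda<s<d_-S(\omega_0)/d_+$. After a reflection we may assume $\mu\ge0$. Let $\omega_1>\omega_0$ be the first point where $S=s$.

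On $[\omega_0,\omega_1]$ we have $N>\Lambda$, so $F<0$ and $S'+\mu N$ increases strictly. Hence $\mu N(\omega_0)<\mu N(\omega_1)\le\mu s/d_-$. This contradicts $N(\omega_0)\ge S(\omega_0)/d_+>s/d_-$. ∎

If $y>0$ solves $dy''+\mu y'+gy=0$, then $R=-y'/y$ satisfies

$$dR'=dR^2-\mu R+g.\tag{4}$$

We also use the following facts in translated and reflected form.

**Lemma 2.** *Let $y>0$ be such a solution on the interval indicated.*

*(a) If $g\ge-B$ on $[0,1]$, with $B\ge0$, then $R(0)\le\max\{2,\,4|\mu|/d,\,2\sqrt{B/d}\}$.*

*(b) If $y\to0$ and $g\to\beta>0$ at $+\infty$, then $\mu\ge2\sqrt{d\beta}$.*

*(c) Let $g\ge\beta>0$ on $[0,L)$, $L\le\infty$, and $\mu\ge2\sqrt{d\beta}$. If $\lambda$ is less than the smaller root of $d\lambda^2-\mu\lambda+\beta$, then $y\le Cy(0)e^{-\lambda\omega}$. The constant depends only on $d,\mu,\beta,\lambda$ and a lower bound for $R(0)$.*

*(d) Put $\ell=d_-/(2(d_++\mu_0+G))$. If $d\in[d_-,d_+]$, $|\mu|\le\mu_0$, $g\le G$ and $y'(0)\ge0$, then $y\ge y(0)/2$ on $[0,\ell]$.*

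*Proof.* (a) Otherwise $R'\ge R^2/2$, and $R$ blows up before $\omega=1$.

(b) Sturm's comparison theorem gives $\mu^2\ge4d\beta$. If $\mu\le0$, then $y$ is concave and decreasing beyond any distant point where $y'<0$. It would then reach zero.

(c) By (4), $R'$ exceeds a positive constant while $R\le\lambda$. So $R$ passes $\lambda$ within a bounded distance and stays above it.

(d) We have $R'\le1/(2\ell)$ while $0\le R\le1$. Hence $R\le1/2$ on $[0,\ell]$, and $\ell\le1/2$. ∎

Let $h(y,y_0)=y-y_0-y_0\ln(y/y_0)$, with $h(y,0)=y$, and

$$\Phi=\kappa_2\big[d_1(1-U_0/U)U'+\mu h(U,U_0)\big]+(1-V_0/V)V'+\mu h(V,V_0).$$

**Lemma 3.** *Let $U,V>0$ solve the first two equations of (2) on $(-L,\omega_0]$, with any continuous $Z\ge0$ in place of $W$. If $(U,V)(-L)=(U_0,V_0)$, then*

$$\int_{-L}^{\omega_0}\big[\kappa_2\beta_1(U-U_0)^2+(V-V_0)^2\big]\le\Phi(\omega_0)+\int_{-L}^{\omega_0}(\kappa_2\alpha_1U_0+\kappa_1\alpha_4V_0+\sigma U)Z.$$

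*Proof.* For a solution of $dy''+\mu y'+gy=0$,

$$\big[d(1-y_0/y)y'+\mu h(y,y_0)\big]'=dy_0R^2-(y-y_0)g.$$

For $U$ and $V$ the coefficients $g$ are, respectively,

$$-\beta_1(U-U_0)+\alpha_2(V-V_0)-\alpha_1Z$$

and

$$-\gamma-(V-V_0)-\kappa_2\alpha_2(U-U_0)-\kappa_1\alpha_4Z+\sigma UZ/V.$$

Here $\gamma=(\kappa_2\alpha_2-1)_+$, so $\gamma V_0=0$. The terms in $(U-U_0)(V-V_0)$ cancel in $\Phi'$. Dropping nonnegative terms gives

$$\Phi'\ge\kappa_2\beta_1(U-U_0)^2+(V-V_0)^2-(\kappa_2\alpha_1U_0+\kappa_1\alpha_4V_0+\sigma U)Z.$$

Finally, $\Phi(-L)=0$ if $V_0>0$, and $\Phi(-L)=V'(-L)\ge0$ if $V_0=0$. ∎

Suppose uniformly bounded solutions as in Lemma 3 converge in $C^1_{\rm loc}$ as $L\to\infty$. Suppose also that $Z$ and $\int Z$ stay bounded and that the limit has $U(\omega_0),V(\omega_0)>0$. By Fatou's lemma, $U-U_0$ and $V-V_0$ are square integrable near $-\infty$. Their derivatives are bounded, so the limit satisfies

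$$(U,V)\to(U_0,V_0)\quad\text{as }\omega\to-\infty.\tag{5}$$

We solve Dirichlet problems for $dy''+\mu y'+f=0$ on $[-L,L]$ by a standard device. Let $f$ be piecewise continuous in $\omega$ and Lipschitz in the unknowns. Let $0$ be a subsolution and $\bar y$ a supersolution, with the boundary data between them. Take $K$ so large that $Ky+f$ increases in $y$, and solve

$$-d\tilde y''-\mu\tilde y'+K\tilde y=Ky+f$$

with the given data. This *standard map* $y\mapsto\tilde y$ preserves the inequalities $0\le y\le\bar y$. It is continuous and compact in the uniform norm.

A nontrivial nonnegative solution of a linear homogeneous equation has only simple zeros, and none in the interior. Likewise, $V\ge0$ cannot vanish at an interior point where its source term is positive.

### Proof of Theorem 1

In this proof, $C$ denotes constants independent of $\alpha_1,\alpha_3,L$ and $\mu\in[-\mu_0,\mu_0]$. Fix $k>0$ and $\Theta$ by

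$$Ge^{-k\ell}<\tfrac12\min\{\beta_1,\beta_3\},\qquad\Theta=G+d_+k^2+\mu_0k+1.$$

Put $X=\alpha_3U$ and $Y=\alpha_1W$. Define

$$
X^\sharp=\begin{cases}\max\{X,\Theta\},&\omega<0,\\X,&\omega\ge0,\end{cases}\qquad
Y^\sharp=\begin{cases}Y,&\omega\le0,\\\max\{Y,\Theta\},&\omega>0,\end{cases}
$$

$$A_1=\beta_1(1-U)+\alpha_2\min\{V,M\},\qquad A_3=\beta_3(1-W)+\alpha_4\min\{V,M\}.$$

On $[-L,L]$, with $L$ large, consider

$$d_1X''+\mu X'+(A_1-Y^\sharp)X=0,\qquad d_3Y''+\mu Y'+(A_3-X^\sharp)Y=0,\tag{6}$$

together with the unchanged equation for $V$. The boundary values of $(U,V,W)$ are $E_u$ at $-L$ and $E_w$ at $L$.

The constants $\bar U=1+\alpha_2M/\beta_1$, $\bar W=1+\alpha_4M/\beta_3$ and $\bar V=1+\sigma\bar U\bar W$ are supersolutions. Combine the three standard maps with the map sending $\mu$ to the point of $[-\mu_0,\mu_0]$ nearest to $\mu+X(0)-Y(0)$. Schauder's theorem gives a solution, positive in the interior, for which

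$$X(0)=Y(0),\quad\text{or}\quad\mu=\mu_0,\ X(0)>Y(0),\quad\text{or}\quad\mu=-\mu_0,\ X(0)<Y(0).\tag{7}$$

The bounds on $U,W$ give $|A_1|,|A_3|\le G$. The truncations only decrease the reaction terms, so Lemma 1 applies and $V\le M$.

**Step 1: the tails.** The function $Q=Y'/Y$ tends to $+\infty$ at $-L$. At any point of $(-L,0)$ where $Q=k$,

$$d_3Q'\ge-d_+k^2-\mu_0k+\Theta-G>0.$$

By this and symmetry,

$$Y'\ge kY\ \text{ on }[-L,0],\qquad X'\le-kX\ \text{ on }[0,L].\tag{8}$$

**Step 2: a growth property.** *Let $\mu\ge0$ and $X\le\beta_3/4$ for $\omega\ge\omega_1\ge0$. Let $T=\omega_1+2\pi\sqrt{d_3/\beta_3}<L$. Then $Y>\alpha_1/4$ somewhere on $[\omega_1,T]$.*

Suppose instead that $W\le1/4$ on $[\omega_1,T]$. Wherever $\omega\ge\omega_1$ and $W\le1/4$, we have $A_3-X\ge\beta_3/2$. If $W'\ge0$ throughout $[\omega_1,T]$, then $d_3W''+\beta_3W/2\le0$ there. Sturm's theorem excludes this for a positive function on so long an interval.

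Hence $W'<0$ at some point of $[\omega_1,T]$. Since $W(L)=W_1\ge1$, the function $W$ then has a local minimum below $1/4$. At that point (6) gives $W''<0$, a contradiction.

**Step 3: $\max\{X(0),Y(0)\}>2\Theta$ for large $\alpha_1,\alpha_3$.** Suppose $X(0),Y(0)\le2\Theta$. By (8), $X\le2\Theta$ on $[0,L]$, so the equation for $Y$ has bounded coefficients there. Gronwall's inequality gives $Y\le C(1+Y'(0))$ on $[0,1]$. Lemma 2(a), applied to $X$, yields the first of the inequalities

$$|X'(0)|\le C\big(1+Y'(0)\big)^{1/2},\qquad Y'(0)\le C\big(1+|X'(0)|\big)^{1/2},$$

and the second follows by symmetry. Thus both derivatives are bounded by $C$.

By symmetry, assume $\mu\ge0$. Since $X\le2\Theta e^{-k\omega}$ for $\omega\ge0$, Step 2 applies with $\omega_1$ and $T$ independent of $\alpha_1,\alpha_3$. Gronwall's inequality gives $Y\le C$ on $[0,T]$, so $\alpha_1<4C$. We fix $\alpha_*\ge2\Theta$ larger than this bound and its symmetric counterpart. From now on $\alpha_1,\alpha_3\ge\alpha_*$.

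**Step 4: the normalization.** If $\mu=\mu_0$, then $A_1-Y^\sharp\le G\le\mu^2/(4d_1)$, so $e^{\mu\omega/(2d_1)}X$ is convex. It vanishes at $L$, and therefore

$$X(0)\le\alpha_3U_0e^{-\mu_0L/(2d_1)}<2\Theta$$

for large $L$. By Step 3, the second alternative in (7) is impossible. The third is excluded by symmetry. Hence $X(0)=Y(0)>2\Theta$.

**Step 5: the truncation is inactive.** Suppose the minimum of $X$ on $[-L,0]$ is at most $\Theta$. Since $X(-L)\ge\alpha_3\ge2\Theta$, it is attained at an interior point $a$. There (6) gives

$$Y(a)\ge A_1(a)\ge\beta_1(1-\Theta/\alpha_3)\ge\beta_1/2.$$

Since $X'(0)<0$, the maximum of $X$ on $[a,0]$ is attained at an interior point $b$. We have $X(b)>2\Theta$, and (6) gives $Y(b)\le A_1(b)\le G$. Lemma 2(d), applied leftwards from $b$, shows that $b-a>\ell$. By (8),

$$Y(a)\le Ge^{-k\ell}<\beta_1/2,$$

a contradiction. Thus $X^\sharp=X$, and by symmetry $Y^\sharp=Y$. Our solution therefore satisfies (2).

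**Step 6: the limit.** Keep $\alpha_1,\alpha_3$ fixed and let $L\to\infty$. Along a subsequence, the speeds converge and the solutions converge in $C^2_{\rm loc}$. The limit has $X(0)=Y(0)=:m\ge2\Theta$, so all three components are positive.

By (8), $W\le\bar We^{k\omega}$ for $\omega\le0$, uniformly in $L$. So (5) holds and the solution tends to $E_u$ at $-\infty$. By symmetry it tends to $E_w$ at $+\infty$. Inequalities (8) and Step 2 remain valid with $L=\infty$.

**Step 7: the direction.** Suppose this front has $\mu\ge0$. By Lemma 2(d), $Y\ge m/2$ on $[0,\ell]$, so

$$d_1X''+\mu X'\ge(m/2-G)X\quad\text{on }[0,\ell].$$

Define $\lambda>0$ by $d_+\lambda^2+\mu_0\lambda=m/2-G$. Comparison with $m(e^{-\lambda\omega}+e^{-\lambda(\ell-\omega)})$ gives

$$X(\ell/2)\le2me^{-\lambda\ell/2}\le C,$$

because $m$ is a quadratic polynomial in $\lambda$. By (8), Step 2 again applies with $T\le C$.

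Put $H=d_3Y-d_1X$ and $P=H'+\mu(Y-X)$. The terms $XY$ cancel between the two equations (6), leaving $P'=A_1X-A_3Y$. Since $X\le\alpha_3\bar U$ and $Y=(H+d_1X)/d_3$,

$$|H'|+|P'|\le C(|H|+|P|+\alpha_3).$$

On $[-1,0]$ we have $Y\le m\le\alpha_3\bar U$. By the mean value theorem, $|H|+|P|\le C\alpha_3$ at some point of that interval. Gronwall's inequality gives $Y\le C\alpha_3$ on $[0,T]$, and Step 2 yields $\alpha_1<4C\alpha_3$.

Hence $\mu<0$ if $\alpha_1\ge\rho\alpha_3$ with $\rho$ large enough. The other assertion follows by symmetry. ∎

### Proof of Theorems 2 and 3

**Necessity.** In Case 3, Lemma 2(b) applied to $U$ and $W$ at $+\infty$ gives $\mu\ge\mu_*$. So $\mu>0$ in both theorems. If $r>0$, the reflected Lemma 2(b), applied to $W$ at $-\infty$, gives $\mu<0$. Hence $r<0$.

Now consider Case 2 with $\mu>\mu_0$. Let $R_1,R_2,R_3$ be the functions $R$ of $U,V,W$. For $V$, the coefficient in (4) is $g_2+\sigma UW/V$. By Lemma 2(c), all components decay exponentially at $+\infty$. So each $g_i-\beta_i$ is integrable there.

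Lemma 1 gives $g_1\le G<\mu^2/(4d_1)$. Thus $e^{\mu\omega/(2d_1)}U$ is convex. It tends to zero at $-\infty$, so it is increasing and $R_1\le\mu/(2d_1)$. Likewise $R_3\le\mu/(2d_3)$.

It follows from (4) that each of the functions

$$z_1=(R_1-\lambda_1)_+,\qquad z_2=(\lambda_2-R_2)_+,\qquad z_3=(R_3-\lambda_3)_+$$

satisfies $z_i'\le-cz_i+C|g_i-\beta_i|$ with some $c>0$. So they are integrable at $+\infty$, and for large $\omega$

$$U\ge ce^{-\lambda_1\omega},\qquad W\ge ce^{-\lambda_3\omega},\qquad V\le Ce^{-\lambda_2\omega}.$$

Suppose $\lambda_1+\lambda_3\le\lambda_2$. Then $UW/V$ is bounded away from zero for large $\omega$. Lemma 2(c), with some $\beta>1$, shows that $V$ decays at a rate strictly greater than $\lambda_2$. Hence $UW/V\to\infty$, and Sturm's theorem forces $V$ to have zeros. This contradiction proves (3).

**Sufficiency.** Let $r<0$, which implies $\alpha_3>0$, and let $\mu\ge\mu_*$. In Case 2 assume also $\mu>2$ and (3). We treat both cases together.

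*Choice of constants.* Take $\lambda_i'\in(0,\lambda_i)$ for $i=1,3$, with $\lambda_1'+\lambda_3'>\lambda_2$ in Case 2. Take $\eta>0$ with

$$\eta\le\min\{\mu,\lambda_3'\},\qquad d_3\eta^2+\mu\eta\le|r|/4.$$

Put $\hat U=1+\alpha_2/\beta_1$. Choose first $\theta\in(0,1/4)$ and then $\delta>0$ so small that the following hold.

1. Each $\lambda_i'$ remains below the smaller root when $\beta_1$ and $\beta_3$ are replaced by $\beta_1(1-\theta)-\alpha_1\delta$ and $\beta_3(1-\delta)-\alpha_3\theta$.
2. $\alpha_1\delta\le\beta_1/4$ and $\kappa_2\alpha_2\theta+\kappa_1\alpha_4\delta\le1/2$. If $\alpha_2>0$, also $\sigma\delta\le\kappa_2\alpha_2$.
3. $\alpha_4\sigma\hat U\delta<\frac12\min\{\alpha_3\theta,\ d_3\eta q_0\}$, where $q_0=\min\{\eta/2,\sqrt{\alpha_3\theta/(2d_3)}\}$.

Let $0<\varepsilon\le1$. From now on, constants $C,c>0$ are independent of $\varepsilon$ and $L$.

*Step 1: an auxiliary problem.* On $[-L,L]$ consider

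$$
\begin{aligned}
&d_1U''+\mu U'+\big(\beta_1(1-U)-\alpha_1Z+\alpha_2\min\{V,1\}\big)U=0,\\
&V''+\mu V'+(1-V-\kappa_2\alpha_2U-\kappa_1\alpha_4Z)V+\sigma UZ=0,\\
&d_3W''+\mu W'+gW=0,\qquad g=\beta_3(1-Z)-\alpha_3U^\sharp+\alpha_4V,\\
&Z=\min\{W,\ \delta e^{-\eta|\omega|}\}.
\end{aligned}\tag{9}
$$

Here $U^\sharp=\max\{U,\theta\}$ for $\omega<0$ and $U^\sharp=U$ otherwise. We impose $(U,V,W)(-L)=E_u$, $W(0)=\varepsilon$ and $U(L)=b$, with $b$ unknown. We put $V(L)=e^{-\lambda_2L}$ in Case 2 and $V(L)=1$ in Case 3.

We work in the convex set of quadruples $(U,V,Z,b)$, with $U,V,Z$ continuous, such that

$$0\le U\le\hat U,\quad 0\le V\le1+\sigma\hat U\delta\min\{1,e^{-\eta\omega}\},\quad 0\le Z\le\delta e^{-\eta|\omega|},\quad 0\le b\le\theta.$$

Since $\eta\le\mu$, the upper bound for $V$ is a minimum of two supersolutions. So the standard maps for $U$ and $V$ preserve these bounds.

For any element of this set, solve the linear equation for $W$ with $W(-L)=0$ and $W'(-L)>0$. The function $y=e^{\mu\omega/(2d_3)}W$ satisfies $d_3y''=py$, where

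$$p=\frac{\mu^2}{4d_3}-g\ \ge\ \alpha_3U^\sharp-\alpha_4(V-1).$$

Thus $q=y'/y$ satisfies $q'=p/d_3-q^2$. For $\omega<0$, condition 3 gives $p\ge\alpha_3\theta/2$, so $q>q_0$ up to $\omega=0$. For $\omega>0$, we have $p\ge-\alpha_4\sigma\hat U\delta e^{-\eta\omega}$. By condition 3, $q_0e^{-\eta\omega}$ is then a strict subsolution of the equation for $q$. Hence

$$W>0\quad\text{and}\quad W'/W>-\mu/(2d_3)\quad\text{on }(-L,L].\tag{10}$$

We may therefore normalize $W(0)=\varepsilon$ and define the new $Z$ by the last line of (9). This map is continuous and compact. The new $b$ is the point of $[0,\theta]$ nearest to $b+\theta-U(0)$. Schauder's theorem gives a solution of (9) for which

$$U(0)=\theta,\quad\text{or}\quad b=0,\ U(0)>\theta,\quad\text{or}\quad b=\theta,\ U(0)<\theta.$$

*Step 2: the component $U$.* Its growth coefficient is at least $\beta_1/2$ where $U\le1/4$, so $U$ has no interior local minimum there. Since $U(-L)\ge1$, it follows that $U'<0$ at every interior point where $U\le1/4$. This excludes the third alternative.

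The growth coefficient is also at most $\beta_1+\alpha_2\le\mu^2/(4d_1)$. The convexity argument of Step 4 above excludes the second alternative for large $L$. Thus $U(0)=\theta$, with $U>\theta$ on the left and $U<\theta$ on the right. In particular, $U^\sharp=U$.

If $\alpha_2>0$, the inequality $\sigma Z\le\kappa_2\alpha_2$ excludes a maximum of $V$ above $1$. So $\alpha_2\min\{V,1\}=\alpha_2V$ in every case.

The reflected Lemma 2(a) gives $W'(0)\le CW(0)$. By Lemma 2(c) and condition 1,

$$U\le Ce^{-\lambda_1'\omega},\qquad Z\le W\le C\varepsilon e^{-\lambda_3'\omega}\qquad\text{on }[0,L].\tag{11}$$

*Step 3: the component $V$.* In Case 3, condition 2 gives $V''+\mu V'\le0$ wherever $\omega\ge0$ and $V\le1/2$. The maximum principle yields

$$V\ge\tfrac12(1-e^{-\mu\omega})\quad\text{on }[0,L].\tag{12}$$

In Case 2, put $\mathcal Ly=y''+\mu y'+y$. This operator has the positive solution $e^{-\lambda_2\omega}$, so it obeys the maximum principle on bounded intervals. Take $\lambda'>\lambda_2$ so close to $\lambda_2$ that $\mathcal Le^{-\lambda'\omega}<0$ and

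$$\lambda'\le\lambda_1'+\lambda_3',\qquad\lambda'\le\lambda_2+\min\{\lambda_2,\lambda_1',\lambda_3'\}.$$

We have

$$\mathcal LV=V(V+\kappa_2\alpha_2U+\kappa_1\alpha_4Z)-\sigma UZ.$$

By (11), $\mathcal LV\ge-Ce^{-\lambda'\omega}$ on $[0,L]$, so $V\le e^{-\lambda_2\omega}+Ce^{-\lambda'\omega}$. Inserting this bound gives $\mathcal LV\le Ce^{-\lambda'\omega}$. A second comparison shows that

$$|V-e^{-\lambda_2\omega}|\le Ce^{-\lambda'\omega}\quad\text{on }[0,L].\tag{13}$$

In both cases $V(\omega_0)\ge c$ at some fixed $\omega_0>0$. Lemma 2(a) gives $U(\omega_0)\ge c$. The derivatives $U',V'$ are bounded, so $\Phi(\omega_0)\le C$. Since $\int Z\le2\delta/\eta$, Lemma 3 yields

$$\int_{-L}^0\zeta^2\le C,\qquad\zeta=\alpha_3|U-U_0|+\alpha_4|V-V_0|.\tag{14}$$

*Step 4: the component $W$.* Put $Q=W'/W$ and $D=(\eta-Q)_+$. Then $D=0$ near $-L$, and $D\le C$ by (10). Where $D>0$, we have $-\mu/(2d_3)<Q<\eta$. Since $g\le r+\zeta$, at such points

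$$d_3D'=d_3Q^2+\mu Q+g\le\frac{|r|}4+r+\zeta\le-\frac{|r|}2+\frac{\zeta^2}{|r|}.$$

Integrate over $\{D>0\}\cap(-L,0)$ and use $D(0)\ge0$ and (14). This set has measure at most $C$, so $\int_{-L}^0D\le C$. Consequently,

$$W(\omega)=\varepsilon\exp\Big(-\int_\omega^0Q\Big)\le C\varepsilon e^{\eta\omega}\quad\text{for }\omega\le0.$$

Together with (11), this gives $W\le C\varepsilon e^{-\eta|\omega|}$ on $[-L,L]$. Fix $\varepsilon\le\min\{1,\delta/C\}$. Then $Z=W$, and (9) is system (2).

*Step 5: the limit.* Let $L\to\infty$ along a subsequence. The limit has $U(0)=\theta$ and $W(0)=\varepsilon$, so it is positive. It tends to $E_u$ at $-\infty$ by (5) and Step 4. At $+\infty$, $U,W\to0$ by (11). In Case 2, $V\to0$ by (13).

In Case 3, the upper bound on $V$ and (12) give $1/2\le\liminf V\le\limsup V\le1$ at $+\infty$. Suppose $\liminf V<1$. Then a limit of translates of $V$ solves $V''+\mu V'+V(1-V)=0$ and has a minimum in $[1/2,1)$. This is impossible, so $V\to1$. ∎

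**Remark 1.** Every sufficiently small $\varepsilon$ gives a front, and $U=\theta$ holds only at $\omega=0$. So each speed covered by the construction carries a continuum of fronts, no two of which are translates of each other.

**Remark 2.** We have $\mu\lambda_i\to\beta_i$ as $\mu\to\infty$. Therefore, if $r<0$, fronts of Case 2 exist for all large speeds when $\beta_1+\beta_3>1$. They exist for no large speed when $\beta_1+\beta_3<1$.

## 3 Interpretation of traveling fronts

Theorem 1 describes a border between two language territories. Since $\alpha_*>G$, a small group speaking only the other language declines in either territory, so the front is bistable. When $\kappa_2\alpha_2<1\le\kappa_1\alpha_4$, it joins $(U_0,V_0,0)$ to $(0,0,1)$. These are the states joined by the explicit solution used in [2] to describe the language shift in Ukraine.

Such a border therefore exists without any tuning of the coefficients, provided contact turns monolinguals into bilinguals quickly enough. If one community becomes bilingual much more readily than the other, its territory shrinks along this front.

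In Theorem 3, both monolingual communities enter a bilingual region. The number $r$ is the growth rate of a small $w$-community in the state $E_u$. When $r<0$, that community travels as a pulse and dies out behind the front. It still constrains the speed, because $\mu_*$ contains the term $2\sqrt{d_3(\beta_3+\alpha_4)}$.

Theorem 2 reveals an obstruction caused by language contact. Encounters between monolinguals produce bilinguals at a rate proportional to $UW$. At the edge of an empty territory, this source must decay faster than $e^{-\lambda_2\omega}$. For fast fronts, by Remark 2, the threshold is reached when the two monolingual growth rates add up to the bilingual one.

As an example, take

$$d_1=d_3=\beta_1=\beta_3=\kappa_1=\kappa_2=\alpha_1=1,\qquad\alpha_2=\alpha_4=\tfrac12,\qquad\alpha_3=2.$$

Then $E_u=(6/5,2/5,0)$, $r=-6/5$ and $\lambda_1=\lambda_2=\lambda_3$. Fronts of Case 3 exist exactly for $\mu\ge\sqrt6$, and fronts of Case 2 exist for all these speeds.

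## 4 Conclusions

All three types of fronts found in [2] have been shown to exist on open sets of the ten coefficients. In Case 1, eight coefficients are arbitrary, and the threshold for the other two does not depend on their ratio. In Case 3, the existence problem is solved completely when $r\ne0$. In Case 2, it is solved for $r\ne0$ and all speeds above the explicit number $\mu_0$.

Unlike the solutions in [2], these fronts are not given in closed form. The constants $\alpha_*$ and $\rho$ can be computed from the proof, but we have made no attempt to optimize them. Case 1 for moderate shift rates, Case 2 for the remaining speeds, the borderline $r=0$, and the stability of the fronts remain open.

## References

1. A. Kandler, R. Unger, J. Steele, Language shift, bilingualism and the future of Britain's Celtic languages, *Phil. Trans. R. Soc. B* 365 (2010), 3855–3864.
2. R. Cherniha, V. Davydovych, Exact solutions of a mathematical model describing competition and co-existence of different language speakers, *Entropy* 22 (2020), 154; arXiv:2101.00971.
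3. R. A. Gardner, Existence and stability of travelling wave solutions of competition models: a degree theoretic approach, *J. Differential Equations* 44 (1982), 343–364.
4. Y. Kan-on, Parameter dependence of propagation speed of travelling waves for competition-diffusion equations, *SIAM J. Math. Anal.* 26 (1995), 340–363.
5. L. Girardin, G. Nadin, Travelling waves for diffusive and strongly competitive systems: relative motility and invasion speed, arXiv:1503.06076.
6. S. Ma, D. Xiao, M. Zhou, Propagation direction of bistable traveling fronts in the Lotka–Volterra competition–diffusion system, arXiv:2608.20795.
7. J.-S. Guo, K.-I. Nakamura, T. Ogiwara, C.-C. Wu, Traveling wave solutions for a predator–prey system with two predators and one prey, *Nonlinear Anal. Real World Appl.* 54 (2020), 103111.
8. A. Ducrot, T. Giletti, J.-S. Guo, M. Shimojo, Asymptotic spreading speeds for a predator-prey system with two predators and one prey, arXiv:2007.02568.
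9. Y.-S. Chen, T. Giletti, J.-S. Guo, Persistence of preys in a diffusive three species predator-prey system with a pair of strong-weak competing preys, arXiv:2008.11939.
10. H. Berestycki, B. Nicolaenko, B. Scheurer, Traveling wave solutions to combustion models and their singular limits, *SIAM J. Math. Anal.* 16 (1985), 1207–1242.
11. C.-C. Chen, L.-C. Hung, A maximum principle for diffusive Lotka–Volterra systems of two competing species, arXiv:1509.00071.
12. S. R. Dunbar, Traveling wave solutions of diffusive Lotka–Volterra equations: a heteroclinic connection in $\mathbb R^4$, *Trans. Amer. Math. Soc.* 286 (1984), 557–594.
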